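\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\ModR}{\textrm{\upshape Mod-}R}
\newcommand{\A}{\mathcal A}

\begin{document}
\title{Injective hulls in exact categories with exact direct limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an exact category with products, exact direct limits and a generator has injective hulls and an injective cogenerator. No Baer criterion, smallness or accessibility is assumed, and none of the three hypotheses can be omitted. We also show that the construction of minimal approximations by direct limits works in an arbitrary category. If products are replaced by presentability of the generator, the existence theorem for injective hulls becomes equivalent to Vop\v{e}nka's principle.
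\end{abstract}

\maketitle

\section*{Introduction}

\noindent An abelian category with exact direct limits and a generator has injective hulls and an injective cogenerator \cite{Gabriel,Grothendieck}. The subject of this paper is the corresponding theorem for exact categories in the sense of Quillen. The classical proofs use sums and intersections of subobjects, which are not available in an exact category. For this reason the known extensions include further hypotheses that control the size of objects and of extensions.

Cort\'es-Izurdiaga, Guil Asensio, Kalebo\u{g}az and Srivastava \cite{CGKS} studied injective hulls in exact categories by means of the partial morphisms of Ziegler \cite{Ziegler}, and constructed them in two steps. Their Theorem 4.4 provides enough injectives when transfinite compositions of inflations exist and are inflations, and injectivity can be tested on a set of inflations with small domains (a Baer criterion). Their Theorem 4.11 and Corollary 4.12 turn an inflation into an injective object into a hull. In this second step the conflations have to be closed under well ordered direct limits, and the underlying category has to be abelian, well-powered and AB5.

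The other results in this direction that we know of also assume size conditions. \v{S}\v{t}ov\'{\i}\v{c}ek \cite{Stovicek}, continuing \cite{SaorinStovicek}, obtained enough injectives in exact categories of Grothendieck type, where all objects are small and are filtered by a fixed set of objects. Positselski \cite[Theorem 5.3]{PosCoherent} showed that finitely accessible exact categories with exact direct limits are of this type, and Kelly \cite{Kelly} has recently treated locally presentable exact and proto-exact categories. As for minimality, the argument of Enochs \cite{Enochs} was extended to locally presentable categories by Positselski and Rosick\'y \cite[Theorem 2.7]{PosRos}.

We remove the size conditions from both steps. For the second one, we show that \cite[Theorem 4.11]{CGKS} holds in any category (Corollary \ref{c:Minimal}). When direct limits are exact, this gives a necessary and sufficient condition for an object to have an injective hull (Theorem \ref{t:Criterion}). Our main result, Theorem \ref{t:Main}, then states that \emph{every exact category with products, exact direct limits and a generator has injective hulls and an injective cogenerator}. Exactness of direct limits is stronger than the condition on transfinite compositions in \cite[Theorem 4.4]{CGKS}. It is, however, the condition under which hulls are obtained in that paper, and the weaker one does not suffice here (Example \ref{e:Transfinite}).

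Products exist automatically in a Grothendieck category, so one would like to omit them. This is impossible: there is an exact category with exact direct limits and a projective generator whose only injective object is zero (Proposition \ref{p:NoProducts}). The same category shows that smallness cannot be deleted from \cite[Theorem 4.4]{CGKS}. The next thing to try is to ask for a presentable generator instead of products. We prove in Theorem \ref{t:Vopenka} that \emph{the resulting statement is equivalent to Vop\v{e}nka's principle}.

The paper is arranged as follows. Section 1 fixes the terminology. Section 2 deals with minimal approximations. In Section 3 we use the generator to embed the category into a module category, and in Section 4 we prove the main theorem by means of systems of linear equations in that module category. Section 5 contains the counterexamples and the equivalence with Vop\v{e}nka's principle. In Section 6 we give applications to covers, envelopes and classes of modules. We also show there that Vop\v{e}nka's principle is necessary for the coreflectivity of all localizing subcategories, a point left open by Casacuberta, Guti\'errez and Rosick\'y \cite{CGR}.

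\section{Preliminaries}

\noindent We work in G\"odel--Bernays set theory with choice. The morphisms between two objects of a category always form a set, and modules are right modules. A \emph{direct limit} is a colimit over a nonempty directed poset. Let $\lambda$ be an infinite regular cardinal. A poset is \emph{$\lambda$-directed} if its subsets of cardinality less than $\lambda$ have upper bounds. An object $X$ is \emph{$\lambda$-presentable} if $\Hom(X,-)$ preserves $\lambda$-directed colimits. A category is \emph{$\lambda$-accessible} if it has $\lambda$-directed colimits and each object is such a colimit of objects from a fixed set of $\lambda$-presentable objects. We omit $\lambda$ when the property holds for some $\lambda$.

For exact categories we refer to \cite{Buhler}. Throughout, $\A$ is an exact category, and its distinguished sequences and morphisms are called conflations, inflations and deflations. We write $X^{(I)}$ and $X^I$ for the coproduct and the product of copies of $X$.

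\begin{defn}
Let $\A$ be an exact category.
\begin{enumerate}
\item $\A$ has \emph{exact direct limits} if all direct limits exist and direct limits of conflations are conflations.
\item An object $G$ is a \emph{generator} if every object $X$ admits a deflation $G^{(I)}\to X$. An \emph{injective cogenerator} is an injective object $Q$ such that every $X$ admits an inflation $X\to Q^I$.
\item An \emph{injective hull} of $X$ is an inflation $u:X\to E$, with $E$ injective, such that a morphism $f:E\to Z$ is an inflation whenever $fu$ is.
\end{enumerate}
\end{defn}

In (1) it is equivalent to consider only well ordered direct systems; see \cite[1.6 and 1.7]{AR}. The notion of generator is that of \cite{Stovicek}, and the notion of hull is that of \cite{CGKS}. A morphism $u:X\to E$ is \emph{minimal} if each endomorphism $f$ of $E$ with $fu=u$ is invertible. By \cite[Theorem 3.10]{CGKS}, an injective hull is minimal and is a small extension in the sense of Ziegler.

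\begin{lem}\label{l:Basic}
Suppose that $\A$ has exact direct limits.
\begin{enumerate}
\item Idempotents split in $\A$. If $gf$ is an inflation, so is $f$; if $gf$ is a deflation, so is $g$.
\item Coproducts exist, and coproducts of conflations are conflations.
\item Let $(Y_i,u_{ji})_{i\leq j\in I}$ be a direct system, and let $K_n$ be the kernel of the split epimorphism $(u_{ni})_i:\bigoplus_{i\leq n}Y_i\to Y_n$. Then there is a conflation
\[
\varinjlim K_n\longrightarrow \bigoplus_{i\in I}Y_i\longrightarrow\varinjlim Y_i .
\]
\item If the product $Y^I$ exists, the canonical morphism $Y^{(I)}\to Y^I$ is an inflation.
\end{enumerate}
\end{lem}

\begin{proof}
In any category, an idempotent $e$ of $X$ splits through the direct limit of $X\xrightarrow{e}X\xrightarrow{e}\cdots$, if this limit exists. The rest of (1) is \cite[Proposition 7.6]{Buhler} and its dual. In particular, split monomorphisms are inflations. For (2), a coproduct is the direct limit of its finite subcoproducts. For (3), take the direct limit of the split conflations $K_n\to\bigoplus_{i\leq n}Y_i\to Y_n$. For (4), take the direct limit of the split monomorphisms $Y^F\to Y^I$, where $F\subseteq I$ is finite.
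\end{proof}

We shall need the following case of the Erd\H{o}s--Rado theorem; see \cite[Theorem 9.6]{Jech} and the discussion accompanying it.

\begin{lem}\label{l:ErdosRado}
Let $\theta$ be an infinite cardinal. If the two-element subsets of a set of cardinality greater than $2^\theta$ are coloured with at most $\theta$ colours, then there are three elements all of whose pairs have the same colour.
\end{lem}

\section{Minimal approximations}

\noindent An object $T$ of a category is \emph{weakly terminal} if every object admits a morphism to $T$. The next result is an abstract form of the theorem of Enochs \cite{Enochs}. As in his proof (see also \cite[\S2.2]{Xu}), we first make a kernel as large as possible. The difference is that the whole argument takes place in the monoid $\End(T)$, so that subobjects play no role.

\begin{theorem}\label{t:Zorn}
Let $\mathcal C$ be a category in which idempotents split and every well ordered direct system has a cocone. Then each weakly terminal object has a weakly terminal retract all of whose endomorphisms are invertible.
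\end{theorem}

\begin{proof}
Let $T$ be weakly terminal and $M=\End(T)$. For any ordinal $\gamma$ we can construct recursively a direct system $(f_{\beta\alpha})_{\alpha\leq\beta\leq\gamma}$ all of whose objects are $T$. At a successor step, $f_{\beta+1,\beta}\in M$ may be chosen freely. At a limit step, we take a cocone on the part already constructed and compose it with a morphism to $T$.

We first observe that
\begin{equation}\label{eq:cts}
\text{for each $s\in M$ there are $c,t\in M$ with $cts=c$.}
\end{equation}
Indeed, let $\gamma$ be a cardinal greater than $|M|$ and choose $f_{\beta+1,\beta}=s$ for all $\beta$. There are $\alpha<\beta<\gamma$ with $f_{\gamma\alpha}=f_{\gamma\beta}$, and we take $c=f_{\gamma\beta}$ and $t=f_{\beta,\alpha+1}$.

For $f\in M$ put $K(f)=\{(a,b)\in M\times M: fa=fb\}$. Clearly $K(f)\subseteq K(gf)$ for all $g\in M$. Call $f$ \emph{stable} if equality holds for all $g$. Stable elements exist. Otherwise we could always choose $f_{\beta+1,\beta}$ so that $K(f_{\beta0})\subsetneq K(f_{\beta+1,0})$, and $M\times M$ would have strictly increasing chains of subsets of every length.

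Apply \eqref{eq:cts} to a stable $s$ and put $e=ts$. Then $e$ is stable, since $K(ge)=K(s)$ for all $g$. From $ce=c$ we get $(e,1)\in K(ce)=K(e)$, that is, $e^2=e$. Write $e=ip$ with $p:T\to E$, $i:E\to T$ and $pi=1_E$. The retract $E$ is weakly terminal.

Let $g,a,b\in\End(E)$ satisfy $ga=gb$. Then $(iap,ibp)\in K(igp\cdot e)=K(e)$, whence $iap=ibp$ and $a=b$. Thus $\End(E)$ is left cancellative. Now \eqref{eq:cts} holds for every weakly terminal object, in particular for $E$. Cancelling $c$, we see that each element of $\End(E)$ has a left inverse. So $\End(E)$ is a group.
\end{proof}

Given morphisms $v:X\to Y$ and $w:X\to Z$, a morphism $f:v\to w$ \emph{under $X$} is a morphism $f:Y\to Z$ with $fv=w$. An object $E$ is \emph{$\mathcal I$-injective}, for a class of morphisms $\mathcal I$, if $\Hom(v,E)$ is surjective for each $v\in\mathcal I$. We obtain \cite[Theorem 4.11]{CGKS} with no hypothesis on the ambient category.

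\begin{cor}\label{c:Minimal}
Let $X$ be an object of any category and $\mathcal I$ a class of morphisms with domain $X$. Suppose that each well ordered direct system under $X$ of members of $\mathcal I$ has a direct limit which belongs to $\mathcal I$. If $\mathcal I$ contains a morphism $u:X\to E$ with $E$ an $\mathcal I$-injective object, then it contains a minimal morphism $X\to E'$ in which $E'$ is a retract of $E$, and hence is $\mathcal I$-injective.
\end{cor}

\begin{proof}
The members of $\mathcal I$ and the morphisms under $X$ form a category with well ordered direct limits, and therefore with split idempotents. The object $u$ is weakly terminal in it, so Theorem \ref{t:Zorn} applies.
\end{proof}

For an object $X$ of $\A$, let $\Inf(X)$ be the category of all inflations with domain $X$ and the morphisms under $X$ between them. If $\A$ has exact direct limits, then $\Inf(X)$ has direct limits, and they are computed in $\A$.

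\begin{theorem}\label{t:Criterion}
Suppose that $\A$ has exact direct limits. For an object $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has an injective hull.
\item There is an inflation from $X$ to an injective object.
\item There is a set $\{v_s:X\to Y_s\mid s\in S\}$ of inflations such that every object of $\Inf(X)$ admits a morphism to some $v_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is clear, and an inflation as in (2) is weakly terminal in $\Inf(X)$, which gives (3).

(3) $\Rightarrow$ (1). The pushout of the inflation $\bigoplus v_s:X^{(S)}\to\bigoplus Y_s$ along the codiagonal $X^{(S)}\to X$ is an object of $\Inf(X)$ which receives a morphism from each $v_s$. So it is weakly terminal. By Theorem \ref{t:Zorn}, there is a weakly terminal $u:X\to E$ which is minimal.

Let $f:E\to Z$ be such that $fu$ is an inflation. There is $g:Z\to E$ with $gfu=u$. Then $gf$ is invertible, so $f$ is a split monomorphism and hence an inflation. This applies in particular to every inflation $f$ with domain $E$. All of them split, so $E$ is injective and $u$ is an injective hull.
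\end{proof}

\section{Generators and module categories}

\noindent In this section $\A$ has exact direct limits. Let $\kappa$ be an infinite cardinal. We say that an object $G$ is \emph{$\kappa$-bounded} if every morphism $G\to G^{(I)}$ factors through $G^{(J)}$ for some $J\subseteq I$ with $|J|\leq\kappa$. Clearly, a $\kappa$-presentable object is $\kappa$-bounded. In the presence of products, boundedness is automatic; the counting argument comes from \cite[\S1.2]{PosRos}.

\begin{lem}\label{l:Bounded}
If $\A$ has products, then each object $G$ is $\kappa$-bounded for $\kappa=|\End(G)|+\aleph_0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:Basic}(4), a morphism $f:G\to G^{(I)}$ is determined by its components in $\End(G)$. It therefore factors through $G^{(J)}$, where $J$ is the set of indices of its nonzero components. So it is enough to show that an endomorphism $r$ which occurs infinitely often as a component is zero.

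Projecting onto a countable subcoproduct, we get $g:G\to G^{(\omega)}$ with all components equal to $r$. Let $\iota_0$ be the first injection, $s$ the right shift of $G^{(\omega)}$ and $\nabla:G^{(\omega)}\to G$ the codiagonal. Comparing components, $g=\iota_0r+sg$. Since $\nabla s=\nabla$, we obtain $\nabla g=r+\nabla g$, and $r=0$.
\end{proof}

\begin{prop}\label{p:Presentable}
A $\kappa$-bounded generator $G$ of $\A$ is presentable.
\end{prop}

\begin{proof}
Put $D_0=\End(G)$. Let $\lambda$ be a regular cardinal greater than both $\kappa$ and $|\Hom(G,G^{(D_0)})|$; then also $\lambda>|D_0|$.

\emph{Claim.} Given a deflation $p:\bigoplus_{i\in I}Y_i\to Z$ and a morphism $z:G\to Z$, there are $D\subseteq D_0$, a deflation $d:G^{(D)}\to G$ and $J\subseteq I$ with $|J|<\lambda$ such that $zd$ factors through the restriction of $p$ to $\bigoplus_{i\in J}Y_i$.

Composing $p$ with a coproduct of deflations $G^{(I_i)}\to Y_i$, we may assume that $Y_i=G$ for all $i$. Let $D$ be the set of all $r\in D_0$ such that $zr$ factors through $p$, and let $d:G^{(D)}\to G$ have $r$ as its $r$-th component. Pull $p$ back along $z$ to a deflation $Z'\to G$ and compose it with a deflation $G^{(I')}\to Z'$. The components of the composite lie in $D$, so the composite factors through $d$. By Lemma \ref{l:Basic}(1), $d$ is a deflation. For each $r\in D$, a lifting of $zr$ involves at most $\kappa$ summands. As $|D|\cdot\kappa<\lambda$, the claim follows.

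Now let $(Y_i,u_{ji})$ be a $\lambda$-directed system with direct limit $Y$ and canonical morphisms $u_i$. We use the conflation $K\to\bigoplus Y_i\to Y$ of Lemma \ref{l:Basic}(3), where $K=\varinjlim K_n$.

Suppose that $y:G\to Y_i$ satisfies $u_iy=0$. Viewed as a morphism to the coproduct, $y$ factors through $K$. The morphism $\bigoplus K_n\to K$ is a deflation, again by Lemma \ref{l:Basic}(3). By the claim and $\lambda$-directedness, there are a deflation $d$ and an index $n\geq i$ such that $yd$, viewed in the same way, factors through $K_n$. Since $\bigoplus_{j\leq n}Y_j$ is a direct summand of the whole coproduct, this means that $u_{ni}yd=0$. Hence $u_{ni}y=0$.

Next, let $z:G\to Y$ be any morphism. By the claim and $\lambda$-directedness, $zd=u_nw$ for a deflation $d:G^{(D)}\to G$ with $D\subseteq D_0$, an index $n$ and some $w:G^{(D)}\to Y_n$. Let $l:L\to G^{(D)}$ be the kernel of $d$. There are fewer than $\lambda$ morphisms $a:G\to L$, and each satisfies $u_nwla=0$. By the previous paragraph there is $m\geq n$ with $u_{mn}wla=0$ for all $a$. As $G$ is a generator, $u_{mn}wl=0$. So $u_{mn}w=z'd$ for some $z':G\to Y_m$, and $u_mz'=z$. Thus $G$ is $\lambda$-presentable.
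\end{proof}

The next statement is an embedding theorem of Gabriel--Popescu type. The device of replacing the generator by a large coproduct of its copies is known for abelian categories with a projective generator; see \cite{PosStoTilting}.

\begin{prop}\label{p:Embedding}
Let $G$ be a $\kappa$-bounded generator of $\A$, $P=G^{(\kappa)}$ and $R=\End(P)$. Then
\[
H=\Hom(P,-):\A\longrightarrow\ModR
\]
is fully faithful. It preserves all existing products, and it preserves $\lambda$-directed colimits for some regular cardinal $\lambda$.
\end{prop}

\begin{proof}
By Proposition \ref{p:Presentable}, $G$ is $\lambda$-presentable for some $\lambda>\kappa$, and then so is $P$. The functor $H$ preserves products, and it is faithful because $P$ is a generator. It remains to prove that it is full.

Let $\varphi:HX\to HY$ be $R$-linear. Denote by $\iota_\alpha:G\to P$ the injections, and choose $\rho:P\to G$ with $\rho\iota_0=1$. For $x:G\to X$ put $\varphi_0(x)=\varphi(x\rho)\iota_0$. By linearity,
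\begin{equation}\label{eq:phi}
\varphi_0(ta)=\varphi(t\cdot a\rho)\iota_0=\varphi(t)a\qquad\text{for all } t:P\to X,\ a:G\to P.
\end{equation}
Let $I=\Hom(G,X)$, and let $\pi:G^{(I)}\to X$ and $\psi:G^{(I)}\to Y$ have $x$-th components $x$ and $\varphi_0(x)$, respectively. Any deflation $G^{(I')}\to X$ factors through $\pi$, so $\pi$ is a deflation.

By boundedness, each $a:G\to G^{(I)}$ can be written as $ja'$, where $a':G\to P$ and $j:P\to G^{(I)}$ is induced by a map $\kappa\to I$. Since $j\iota_\alpha$ is a coproduct injection, \eqref{eq:phi} gives $\psi j\iota_\alpha=\varphi_0(\pi j\iota_\alpha)=\varphi(\pi j)\iota_\alpha$ for all $\alpha$. Hence $\psi j=\varphi(\pi j)$ and
\[
\psi a=\varphi(\pi j)a'=\varphi_0(\pi a).
\]
In particular, $\pi a=0$ implies $\psi a=0$. So $\psi$ vanishes on the kernel of $\pi$, and $\psi=f\pi$ for some $f:X\to Y$. Then $fx=\varphi_0(x)$ for all $x\in I$. For $t\in HX$ we get $ft\iota_\alpha=\varphi_0(t\iota_\alpha)=\varphi(t)\iota_\alpha$ for all $\alpha$. Therefore $\varphi=Hf$.
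\end{proof}

\section{Existence of injective hulls}

\noindent We now verify condition (3) of Theorem \ref{t:Criterion}. Until the end of Proposition \ref{p:Hulls} we make the following assumption.
\begin{itemize}
\item[(H)] $\A$ has products and exact direct limits, and $H:\A\to\ModR$ is a fully faithful additive functor which preserves products and, for some infinite regular cardinal $\lambda$, all $\lambda$-directed colimits.
\end{itemize}
We do not require $H$ to be exact or to preserve all direct limits. Fix an object $X$. We call $v\in\Inf(X)$ \emph{reduced} if $Hf$ is injective for every morphism $f:v\to w$ in $\Inf(X)$. The first lemma is obtained by the method of \cite[\S2.2]{Xu}.

\begin{lem}\label{l:Reduced}
Every object of $\Inf(X)$ admits a morphism to a reduced one.
\end{lem}

\begin{proof}
We first note that each inflation $v:X\to Y$ admits a morphism $f:v\to v'$ in $\Inf(X)$ such that
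\begin{equation}\label{eq:maxker}
\Ker H(gf)=\Ker Hf\quad\text{for all } g:v'\to w \text{ in }\Inf(X).
\end{equation}
If not, taking direct limits at limit steps, we could construct well ordered systems in $\Inf(X)$ of any length, starting at $v$, in which the submodules $\Ker Hf_{\alpha0}$ of $HY$ increase strictly.

Now construct a system $(v_\alpha,f_{\beta\alpha})_{\alpha\leq\beta\leq\lambda}$ with $v_0=v$, in which each $f_{\alpha+1,\alpha}$ has property \eqref{eq:maxker} and direct limits are taken at limit ordinals. Let $g:v_\lambda\to w$ and $y\in\Ker Hg$. By (H), $y=Hf_{\lambda\alpha}(y')$ for some $\alpha<\lambda$ and some $y'$. Then $y'$ belongs to $\Ker H(gf_{\lambda\alpha})=\Ker Hf_{\alpha+1,\alpha}$, so $y=0$. Thus $v_\lambda$ is reduced.
\end{proof}

Let $N$ be a submodule of a module $M$. By a \emph{system over $N$} we mean a finite system of equations
\[
\sum_{i=0}^n x_ir_{ij}=b_j\qquad(j=1,\dots,m)
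\]
with $r_{ij}\in R$ and $b_j\in N$. In the language of \cite{Ziegler}, the next lemma says that no partial morphism from $M$ to $M$ fixes $N$ pointwise and kills a nonzero element. The proof is the reduced power argument of model theory, with the reduced power formed in $\A$.

\begin{lem}\label{l:Linked}
Let $v:X\to Y$ be reduced, $M=HY$ and $N=\Img Hv$. For each nonzero $y\in M$ there is a system over $N$ which has a solution in $M$ with $x_0=y$, but none with $x_0=0$.
\end{lem}

\begin{proof}
Suppose that $y\in M$ admits no such system. We prove that $y=0$. Take an unknown $x_m$ for each $m\in M$. Let $\Sigma$ be the set of all equations $\sum_m x_mr_m=b$, with $b\in N$ and almost all $r_m$ zero, which are satisfied by $x_m=m$. Let $I$ be the directed set of finite subsets of $\Sigma$. By the assumption on $y$, for each $i\in I$ there is a map $h_i:M\to M$ with $h_i(y)=0$ such that $x_m=h_i(m)$ solves the equations in $i$.

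Put $I_i=\{j\in I:j\supseteq i\}$. The products $Y^{I_i}$ and the projections between them form a direct system. Let $Z$ be its direct limit in $\A$, and let $q:Y^I\to Z$ be the canonical morphism corresponding to $i=\emptyset$. The diagonals $Y\to Y^{I_i}$ are split monomorphisms, so their direct limit $\delta:Y\to Z$ is an inflation. Identify $H(Y^I)$ with $M^I$, and note that $Hq$ kills each family which vanishes on some $I_i$. Define
\[
h:M\to HZ,\qquad h(m)=Hq\big((h_j(m))_{j\in I}\big).
\]
If $\sigma\in\Sigma$ is the equation $\sum x_mr_m=b$, then the family $\big(\sum h_j(m)r_m-b\big)_j$ vanishes on $I_{\{\sigma\}}$. Therefore $\sum h(m)r_m=H\delta(b)$. We apply this to the equations
\[
x_m+x_{m'}-x_{m+m'}=0,\qquad x_mr-x_{mr}=0,\qquad x_b=b\quad(b\in N),
\]
and conclude that $h$ is $R$-linear and agrees with $H\delta$ on $N$.

As $H$ is fully faithful, $h=Hg$ for a morphism $g:Y\to Z$ with $gv=\delta v$. So $g$ is a morphism in $\Inf(X)$, and $h$ is injective because $v$ is reduced. But $h(y)=0$. Hence $y=0$.
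\end{proof}

The use of the Erd\H{o}s--Rado theorem to obtain bounds of the following kind goes back to work on equational compactness; see \cite{Taylor}.

\begin{lem}\label{l:Bound}
If $v:X\to Y$ is reduced, then $|HY|\leq2^\theta$, where $\theta=|R|+|HX|+\aleph_0$.
\end{lem}

\begin{proof}
Suppose that $y_\alpha$, for $\alpha<(2^\theta)^+$, are distinct elements of $HY$. For $\alpha<\beta$, choose a system for $y_\alpha-y_\beta$ as in Lemma \ref{l:Linked}, and a solution $s_{\alpha\beta}$ of it with $x_0=y_\alpha-y_\beta$. There are at most $\theta$ systems over $\Img Hv$. By Lemma \ref{l:ErdosRado}, there are $\alpha<\beta<\gamma$ whose three pairs have the same system. Then $s_{\alpha\beta}+s_{\beta\gamma}-s_{\alpha\gamma}$ is a solution of this system with $x_0=0$, a contradiction.
\end{proof}

\begin{prop}\label{p:Hulls}
Under assumption \textup{(H)}, every object $X$ has an injective hull $X\to E$, and $|HE|\leq2^{|R|+|HX|+\aleph_0}$. Moreover, $\A$ has an injective cogenerator.
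\end{prop}

\begin{proof}
By Lemma \ref{l:Bound} and the full faithfulness of $H$, the reduced objects of $\Inf(X)$ form a set up to isomorphism. By Lemma \ref{l:Reduced} and Theorem \ref{t:Criterion}, $X$ has an injective hull. The morphisms of $\Inf(X)$ starting at a hull are split monomorphisms. So the hull is reduced, and the bound follows from Lemma \ref{l:Bound}.

For the last assertion we use, as in \cite{PosStoExact}, the criterion of Jensen and Lenzing \cite[Theorem 7.1]{JensenLenzing}: a module $M$ is pure-injective if, for every set $I$, the summation map $M^{(I)}\to M$ extends to $M^I$. Let $E$ be injective in $\A$. By Lemma \ref{l:Basic}(4), the codiagonal $E^{(I)}\to E$ extends to $E^I$. Applying $H$, we see that $M=HE$ is pure-injective.

Each finite subset $F$ of $M$ lies in a pure submodule of cardinality at most $|R|+\aleph_0$. The pure-injective hull of this submodule is a direct summand $M_F$ of $M$ containing $F$. Choose projections $M\to M_F$. Since the $F$-th projection fixes $F$, the induced map $M\to\prod_FM_F$ is injective and reflects the solvability of finite linear systems. So it is a pure monomorphism, and it splits.

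As $H$ is fully faithful and idempotents split in $\A$, we have $M_F\cong HE_F$ for direct summands $E_F$ of $E$, and $E$ is a direct summand of $\prod_FE_F$. When $E$ and $F$ vary, the modules $M_F$, and hence the injective objects $E_F$, run through only a set of isomorphism classes. Let $Q$ be the product of a set of representatives. Then $Q$ is injective and each injective object is a direct summand of a power of $Q$. Since there are enough injectives, $Q$ is an injective cogenerator.
\end{proof}

We have reached the main result.

\begin{theorem}\label{t:Main}
Let $\A$ be an exact category with products, exact direct limits and a generator. Then every object of $\A$ has an injective hull, and $\A$ has an injective cogenerator.
\end{theorem}

\begin{proof}
By Lemma \ref{l:Bounded} and Proposition \ref{p:Embedding}, assumption (H) is satisfied. Now apply Proposition \ref{p:Hulls}.
\end{proof}

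For accessible categories, products are not needed. In the next result, enough injectives are obtained by the familiar method of pure subobjects, as in the finitely accessible case \cite[Theorem 5.3]{PosCoherent} and the locally presentable case \cite{Kelly}. The hulls then come from Section 2.

\begin{theorem}\label{t:Accessible}
If $\A$ is accessible and has exact direct limits, then every object of $\A$ has an injective hull.
\end{theorem}

\begin{proof}
Let $\A$ be $\lambda$-accessible. Idempotents split, transfinite compositions of inflations are inflations, and all objects are presentable. By Lemma \ref{l:Basic}(3), the coproduct $G$ of a representative set of $\lambda$-presentable objects is a generator. By \cite[Corollary 5.9]{Stovicek}, an exact category with these properties has enough injectives provided that there is a set $\mathcal S$ of objects such that each morphism $0\to Z$ is a transfinite composition of inflations with cokernels in $\mathcal S$. In view of Theorem \ref{t:Criterion}, it suffices to find $\mathcal S$.

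By \cite[Theorem 2.33 and the remark to it]{AR}, there is a regular cardinal $\mu$ such that each morphism from a $\lambda$-presentable object to any object $Z$ factors through a $\lambda$-pure monomorphism $U\to Z$ with $U$ a $\mu$-presentable object. In a $\lambda$-accessible additive category, $\lambda$-pure monomorphisms are direct limits of split monomorphisms (\cite[Section 4]{PosCoherent}; see also \cite[Theorem 3.4]{PosPure}). So they are inflations. Let $\mathcal S$ be a representative set of $\mu$-presentable objects. We have shown that each $Z\neq0$ admits an inflation $U\to Z$ with $0\neq U\in\mathcal S$.

Given $Z$, define inflations $Z_\alpha\to Z$, starting with $Z_0=0$ and taking direct limits at limit ordinals. If $Z/Z_\alpha\neq0$, choose an inflation $U\to Z/Z_\alpha$ as above and let $Z_{\alpha+1}\to Z$ be its pullback along $Z\to Z/Z_\alpha$. This is an inflation by \cite[Proposition 2.15]{Buhler}, and there is a conflation $Z_\alpha\to Z_{\alpha+1}\to U$. The subgroups $\Hom(G,Z_\alpha)$ of $\Hom(G,Z)$ increase strictly, so the process stops with $Z_\alpha=Z$.
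\end{proof}

\section{Necessity of the hypotheses}

\noindent We first show that exact direct limits cannot be replaced by transfinite compositions in Theorem \ref{t:Main}, and that the generator cannot be omitted. In this section $k$ is a field.

\begin{expl}\label{e:Transfinite}
The abelian groups all of whose countable subgroups are free form a class $\mathcal D$ closed under subgroups, products and transfinite extensions. So $\mathcal D$ is an exact category with products and with generator $\mathbb Z$, in which transfinite compositions of inflations exist and are inflations. By \cite[Section 5]{EGPT}, a group $E$ with $\Ext^1(\mathcal D,E)=0$ is cotorsion, and $\mathcal D$ contains no nonzero cotorsion group. Thus $\mathcal D$ has no nonzero injective object.
\end{expl}

\begin{expl}
The following is a variant of the examples of large abelian categories in \cite{Freyd}. Consider vector spaces $V$ equipped with subspaces $V_\alpha$, indexed by all ordinals and zero for large $\alpha$, and linear maps preserving these subspaces. The conflations are the sequences which are short exact on $V$ and on each $V_\alpha$. This exact category has products and exact direct limits. If $G$ is the space $k$ with all its subspaces zero, then $\Hom(G,-)$ is even faithful.

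Let $E$ be injective and choose $\alpha\neq\beta$ with $E_\alpha=E_\beta=0$. Let $Y=k^2$, where $Y_\alpha$ and $Y_\beta$ are the two axes and the other subspaces are zero. The diagonal $G\to Y$ is an inflation and $\Hom(Y,E)=0$. Hence $\Hom(G,E)=0$ and $E=0$.
\end{expl}

Next we show that the literal extension of Grothendieck's theorem to exact categories is false.

\begin{prop}\label{p:NoProducts}
There is a nonzero exact category with exact direct limits and a projective generator, and an inflation $u$ in it, such that every $\{u\}$-injective object is zero. Consequently, products cannot be omitted from Theorem \ref{t:Main}, and smallness cannot be omitted from \cite[Theorem 4.4]{CGKS}.
\end{prop}

\begin{proof}
For a vector space $V$, let $TV$ be the double dual of $V^{(\omega)}$. The functor $T$ is exact, and $\dim TV>\dim V$ if $V\neq0$. Consider the quadruples $(V,W,d,j)$ consisting of vector spaces and linear maps $d:V\to W$ and $j:TV\to W$. A morphism is a pair of linear maps $(f,g)$ with $gd=d'f$ and $gj=j'\,Tf$. This is an abelian category, in which exactness is checked on $V$ and $W$. The quadruples with $j$ injective form a full subcategory $\A$ closed under subobjects and extensions, so $\A$ is an exact category. Since $T$ is exact, a three-term complex in $\A$ is a conflation if and only if it induces short exact sequences on $V$ and on $\Coker j$.

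Let $(V_i,W_i,d_i,j_i)$ be a direct system in $\A$. Put $V=\varinjlim V_i$, and let $W$ be the pushout of
\[
TV\longleftarrow\varinjlim TV_i\longrightarrow\varinjlim W_i .
\]
The resulting quadruple $(V,W,d,j)$ has the universal property of the direct limit. The right-hand arrow is injective, so $j$ is injective and $\Coker j=\varinjlim\Coker j_i$. Hence $\A$ has exact direct limits.

For vector spaces $U$ and $U'$, let $F(U,U')$ be the object with $V=U$ and $W=U\oplus TU\oplus U'$, where $d$ and $j$ are the inclusions. For $X=(V,W,d,j)$ we have
\[
\Hom(F(U,U'),X)=\Hom_k(U,V)\times\Hom_k(U',W).
\]
So $G=F(k,k)$ is projective and $G^{(I)}=F(k^{(I)},k^{(I)})$. Each $X$ receives a morphism from some $G^{(I)}$ which is surjective on both components. This is a deflation, because $\A$ is closed under subobjects. Thus $G$ is a generator.

Let $u:F(0,k)\to F(k,0)$ be given by the inclusion $k\to k\oplus Tk$. Its cokernel $(k,Tk,0,1)$ belongs to $\A$, so $u$ is an inflation. The map $\Hom(u,X)$ is $d:V\to W$. If it is surjective, then $\dim V\geq\dim W\geq\dim TV$, which forces $X=0$.
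\end{proof}

It remains to examine presentable generators in the absence of products. A \emph{graph} is a set with a binary relation, and homomorphisms are the maps preserving the relation. A class of graphs is \emph{rigid} if the only homomorphisms between its members are the identities. \emph{Vop\v{e}nka's principle} states that there is no rigid proper class of graphs \cite[Chapter 6]{AR}.

For the next three lemmas, let $\mathbb G$ be a rigid proper class; its members are necessarily nonempty. Let $\mathcal P$ be the category of contravariant functors from the essentially small category of countable graphs (finite and empty graphs included) to vector spaces. Define $\mathcal P^+$ in the same way using only nonempty graphs, and write $N\mapsto N^+$ for the restriction functor. For $\Gamma\in\mathbb G$, define $F_\Gamma\in\mathcal P$ by letting $F_\Gamma(A)$ be the vector space with basis $\Hom(A,\Gamma)$, and put $C_\Gamma=F_\Gamma^+$.

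By a \emph{piece} of $\Gamma$ we mean a nonempty countable induced subgraph. Given $f:C_\Gamma\to N$ and a piece $A$, let $f[A]\in N(A)$ be the image under $f$ of the inclusion $A\to\Gamma$. If $A\subseteq B$, then $f[B]$ restricts to $f[A]$. Each homomorphism from a nonempty countable graph to $\Gamma$ factors through a piece, so the elements $f[A]$ determine $f$ and generate its image. The argument in the first lemma is due to Prze\'zdziecki \cite{Przezdziecki}.

\begin{lem}\label{l:Bricks}
Let $\Gamma,\Delta\in\mathbb G$. If $f:C_\Gamma\to C_\Delta$ is nonzero, then $\Gamma=\Delta$ and $f$ is a scalar multiple of the identity.
\end{lem}

\begin{proof}
The support of $f[A]$ is a finite subset of $\Hom(A,\Delta)$, and its size does not decrease when $A$ grows. Since a countable union of pieces is a piece, the size has a maximum $s>0$, attained at some $A_0$. For $A_0\subseteq A\subseteq B$, restriction is then a bijection between the supports of $f[B]$ and $f[A]$ which preserves the coefficients. So these supports glue to $s$ distinct homomorphisms $\Gamma\to\Delta$. By rigidity, $\Gamma=\Delta$, $s=1$ and the homomorphism is the identity.
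\end{proof}

A \emph{filtration} of $N\in\mathcal P^+$ will be a continuous chain of subobjects $(N_\alpha)_{\alpha\leq\sigma}$ from $0$ to $N$ in which each factor $N_{\alpha+1}/N_\alpha$ is zero or isomorphic to $C_\Delta$ for some $\Delta\in\mathbb G$.

\begin{lem}\label{l:Leading}
Let $(N_\alpha)$ be a filtration of $N$ and let $f:C_\Gamma\to N$ be nonzero. Then there is $\alpha$ such that $\Img f\subseteq N_{\alpha+1}$ and the induced morphism $C_\Gamma\to N_{\alpha+1}/N_\alpha$ is an isomorphism. In particular, $\Hom(C_\Gamma,N)\neq0$ for only a set of graphs $\Gamma\in\mathbb G$.
\end{lem}

\begin{proof}
Let $\ell(A)$ be the least $\beta$ with $f[A]\in N_\beta(A)$. By continuity it is zero or a successor, and it does not decrease when $A$ grows. We claim that $\ell$ has a maximum. Otherwise there are pieces $A_0\subseteq A_1\subseteq\cdots$ on which $\ell$ increases strictly. Let $A$ be their union and $\ell(A)=\beta+1$, so that $\ell(A_n)\leq\beta$ for all $n$. The image of $f[A]$ in $(N_{\beta+1}/N_\beta)(A)\cong C_\Delta(A)$ is a nonzero linear combination of finitely many distinct homomorphisms $A\to\Delta$. These remain distinct on $A_n$ for large $n$. Hence $f[A_n]\notin N_\beta(A_n)$, a contradiction.

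Let $\alpha+1$ be the maximum of $\ell$. Then $\Img f\subseteq N_{\alpha+1}$ and the induced morphism to $N_{\alpha+1}/N_\alpha$ is nonzero. Both assertions now follow from Lemma \ref{l:Bricks}.
\end{proof}

\begin{lem}\label{l:Wide}
The objects of $\mathcal P^+$ which have a filtration form a class closed under extensions, coproducts, kernels, cokernels and direct limits.
\end{lem}

\begin{proof}
For extensions and coproducts, concatenate filtrations. A direct limit is the cokernel of a morphism between coproducts. So we only have to consider the kernel and the cokernel of a morphism $f:M\to N$, where $M$ and $N$ have filtrations $(M_\beta)$ and $(N_\alpha)$.

For $L\subseteq N$, let $L\langle\alpha\rangle$ be the image of $L\cap N_{\alpha+1}$ in $N_{\alpha+1}/N_\alpha$. Call $L$ \emph{good} if each $L\langle\alpha\rangle$ is either zero or the whole factor. The union of a chain of good subobjects is good. The images of the $N_\alpha$ in $N/L$ form a continuous chain with factors $(N_{\alpha+1}/N_\alpha)/L\langle\alpha\rangle$, which is a filtration if $L$ is good. For $L\subseteq L'$ we have $(L'/L)\langle\alpha\rangle=L'\langle\alpha\rangle/L\langle\alpha\rangle$. So, if $L$ is good in $N$ and $L'/L$ is good in $N/L$, then $L'$ is good in $N$.

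We prove by induction that $f(M_\beta)$ is good. The zero and limit cases are clear. If $f(M_\beta)$ is good, then Lemma \ref{l:Leading} shows that the induced morphism
\[
f_\beta:M_{\beta+1}/M_\beta\longrightarrow N/f(M_\beta)
\]
is either zero or a monomorphism with good image. Hence $f(M_{\beta+1})$ is good. In the end $\Img f$ is good, and $\Coker f$ has a filtration. Finally, the continuous chain $(M_\beta\cap\Ker f)$ has factors $\Ker f_\beta$, each of which is zero or $M_{\beta+1}/M_\beta$. So it is a filtration of $\Ker f$.
\end{proof}

To pass to rings with unit, we use the following standard construction. A $k$-linear Grothendieck category with a set of finitely generated projective generators is equivalent to the category of unitary modules over a $k$-algebra $T$ with enough idempotents $e_i$. The module $T$ corresponds to the coproduct of the generators. Let $R=k\oplus T$ be obtained by adjoining a unit. Then the unitary $T$-modules are the $R$-modules $M$ with $MT=M$. Their inclusion in $\ModR$ is exact and has the right adjoint $M\mapsto MT=\bigoplus_iMe_i$, which is exact and preserves colimits.

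\begin{theorem}\label{t:Vopenka}
The following are equivalent:
\begin{enumerate}
\item Vop\v{e}nka's principle holds.
\item In every exact category with exact direct limits and a presentable generator, each object has an injective hull.
\item For every ring $R$, each class of $R$-modules which contains $R$ and is closed under direct limits, extensions and kernels of epimorphisms has enough injectives as an exact category.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). By Proposition \ref{p:Embedding}, such a category is equivalent to a full subcategory of a module category closed under $\lambda$-directed colimits for some $\lambda$. Under Vop\v{e}nka's principle, every such subcategory is accessible \cite[Theorem 6.17]{AR}. So Theorem \ref{t:Accessible} applies.

(2) $\Rightarrow$ (3). A class as in (3) is an exact category with exact direct limits, and $R$ is a finitely presentable generator of it.

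(3) $\Rightarrow$ (1). Suppose that there is a rigid proper class $\mathbb G$. Let $\mathcal W$ be the class of all $N\in\mathcal P$ such that $N^+$ has a filtration. It has the closure properties of Lemma \ref{l:Wide}. Consider the category of cochain complexes over $\mathcal P$ concentrated in degrees $\geq0$. It has a set of finitely generated projective generators which are acyclic, namely the complexes $Q\xrightarrow{1}Q$ in degrees $n$ and $n+1$, where $n\geq0$ and $Q$ is the linearization of a representable functor. Let $T$ and $R$ be the corresponding rings, identify complexes with unitary $T$-modules, and put
\[
\mathcal X=\{M\in\ModR\mid \text{all cohomology objects of $MT$ belong to }\mathcal W\}.
\]
Then $R\in\mathcal X$, since $RT=T$ is acyclic. The class $\mathcal X$ is closed under direct limits. By the long exact cohomology sequence, if two terms of a short exact sequence belong to $\mathcal X$, so does the third. Thus $\mathcal X$ is a class as in (3).

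Let $S\in\mathcal P$ have value $k$ at the empty graph and $0$ elsewhere. It is a subobject of each $F_\Gamma$, and $S$, $F_\Gamma$ and $F_\Gamma/S$ belong to $\mathcal W$. Placing them in degree $0$, we get inflations $S\to F_\Gamma$ in $\mathcal X$. Suppose that $S\to E$ is an inflation in $\mathcal X$ with $E$ injective. For each $\Gamma\in\mathbb G$, it extends to $F_\Gamma$. The extension takes values in $ET$, and so it is a morphism $g:F_\Gamma\to N$ in $\mathcal P$, where $N$ is the object of $0$-cocycles of $ET$. As there are no terms of negative degree, $N$ is the $0$-th cohomology object of $ET$, and $N\in\mathcal W$.

Let $A$ be the graph with one vertex and no edges. Any homomorphism $a:A\to\Gamma$ restricts to the basis element of $F_\Gamma(\emptyset)=S(\emptyset)$, which is not killed by $g$. Hence $g(a)\neq0$. So $\Hom(C_\Gamma,N^+)\neq0$ for all $\Gamma\in\mathbb G$, contradicting Lemma \ref{l:Leading}. Thus (3) fails.
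\end{proof}

\begin{rem}
By Section 3 and the proof of (1) $\Rightarrow$ (2), Vop\v{e}nka's principle implies that the categories in Theorem \ref{t:Main} are accessible. We do not know whether this can be proved without large cardinals. The proof of Theorem \ref{t:Main} does not depend on the answer.
\end{rem}

\section{Applications}

\subsection{Covers and envelopes}

Let $\mathcal X$ be a class of objects. An \emph{$\mathcal X$-precover} of $B$ is a weakly terminal object in the category of morphisms $X\to B$ with $X\in\mathcal X$. It is an \emph{$\mathcal X$-cover} if all its endomorphisms in that category are invertible. Preenvelopes and envelopes are the dual notions. The next corollary is due to Enochs \cite{Enochs} for modules, and to Positselski and Rosick\'y \cite[Theorem 2.7]{PosRos} for locally presentable categories.

\begin{cor}
Let $\mathcal X$ be a class of objects in any category. Suppose that every well ordered direct system in $\mathcal X$ has a direct limit which belongs to $\mathcal X$. Then each object with an $\mathcal X$-precover has an $\mathcal X$-cover.
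\end{cor}

\begin{proof}
The category of morphisms $X\to B$ with $X\in\mathcal X$ has well ordered direct limits, so Theorem \ref{t:Zorn} applies to it.
\end{proof}

Similarly, \cite[Theorem 5.6(2)]{CGKS} extends from Grothendieck categories to exact categories. We write $\mathcal B^\perp$ for the class of objects $E$ with $\Ext^1(B,E)=0$ for all $B\in\mathcal B$.

\begin{cor}
Let $\A$ have exact direct limits and let $\mathcal B$ be a class of objects closed under direct limits. If there is a conflation $X\to E\to B$ with $E\in\mathcal B^\perp$ and $B\in\mathcal B$, then $X$ has a $\mathcal B^\perp$-envelope.
\end{cor}

\begin{proof}
Let $\mathcal I$ consist of the inflations with domain $X$ and cokernel in $\mathcal B$. All objects of $\mathcal B^\perp$ are $\mathcal I$-injective. Corollary \ref{c:Minimal} gives a minimal morphism $X\to E'$ in $\mathcal I$ with $E'\in\mathcal B^\perp$, and this is a $\mathcal B^\perp$-envelope.
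\end{proof}

\subsection{Classes of modules and purity}

Proposition \ref{p:Hulls} applies to the inclusion of a class of modules. We need neither a generator nor closure under pure submodules.

\begin{cor}
Let $\mathcal X$ be a class of $R$-modules closed under products, direct limits and extensions. Then the exact category $\mathcal X$ has an injective cogenerator, and each $M\in\mathcal X$ has an injective hull in $\mathcal X$ of cardinality at most $2^{|R|+|M|+\aleph_0}$. \qed
\end{cor}

Theorem \ref{t:Accessible} gives injective hulls for every exact structure with exact direct limits on a finitely accessible additive category, in particular for the locally coherent exact categories of \cite{PosCoherent}. For the pure-exact structure this is a theorem of Herzog \cite{Herzog}, of which \cite[Corollary 5.9]{CGKS} recovers the abelian case.

\subsection{Localizing subcategories}

A full triangulated subcategory is \emph{localizing} if it is closed under coproducts, and \emph{coreflective} if its inclusion has a right adjoint. It is proved in \cite{CGR} that, under Vop\v{e}nka's principle, all localizing subcategories of the homotopy category of a stable combinatorial model category are coreflective. This includes the derived category $\mathbf D(R)$ of any ring. The construction of Section 5 gives the converse.

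\begin{cor}
Vop\v{e}nka's principle holds if and only if, for every ring $R$, each localizing subcategory of $\mathbf D(R)$ is coreflective.
\end{cor}

\begin{proof}
Suppose that there is a rigid proper class $\mathbb G$, and let $T$ and $R$ be the rings associated with $\mathcal P^+$ by the construction preceding Theorem \ref{t:Vopenka}. Let $\mathcal L\subseteq\mathbf D(R)$ consist of the complexes $L$ such that $H^n(L)T$ has a filtration for every $n$. It is localizing by Lemma \ref{l:Wide}.

Assume that an injective cogenerator $Q$ of $\ModR$ has a coreflection $L\to Q$ in $\mathcal L$. The truncation $\tau_{\leq-1}L$ lies in $\mathcal L$ and has no nonzero morphism to $Q$. So the canonical morphism $\tau_{\leq-1}L\to L$ is zero, and $H^n(L)=0$ for $n<0$. For each $\Gamma\in\mathbb G$ we obtain
\[
\Hom(C_\Gamma,H^0(L)T)\cong\Hom_{\mathbf D(R)}(C_\Gamma,L)\cong\Hom_R(C_\Gamma,Q)\neq0,
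\]
which contradicts Lemma \ref{l:Leading}. Hence $\mathcal L$ is not coreflective.
\end{proof}

\end{document}
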